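\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{corIntro}[thmIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{exa}[lma]{Example}
\newtheorem{pbm}[lma]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}_2}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ca}{$C^*$-algebra}
\DeclareMathOperator{\at}{at}

\title{Haar unitaries and simple subalgebras for nonamenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 22D25; Secondary 46L30, 46L55, 43A07}

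\begin{document}

\begin{abstract}
We prove that a discrete group is nonamenable if and only if every state on its reduced \ca{} admits a Haar unitary.
For countable exact groups, this is also equivalent to the existence of a unital, simple, infinite-dimensional sub-\ca{}, which can be chosen weakly dense in the group von Neumann algebra.
The first result answers a question of Thiel, and the second answers another of his questions for exact groups.

Both follow from general theorems.
In any unital reduced crossed product by a nonamenable group, every full hereditary subalgebra contains a full square-zero element.
Further, every unital, separable, exact \ca{} with this halving property, in particular every one with the Global Glimm Property, has a unital, simple subalgebra that is weakly dense in all tracial representations.
\end{abstract}

\maketitle

%=====================================================================
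\section{Introduction}

A state $\varphi$ on a unital \ca{} \emph{admits a Haar unitary} if there is a unitary $u$ with $\varphi(u^k)=0$ for all $k\neq0$.
Thiel \cite{Thi20} proved that a tracial state admits a Haar unitary exactly when it is diffuse, and that all states do if the algebra has no scattered ideal-quotients.
For a discrete group $G$, he considered the following properties in \cite[Paragraph~8.4]{Thi20}:
\begin{enumerate}
\item[(a)] $G$ contains the free group $\FF_2$;
\item[(b)] $C^*_\red(G)$ has a unital, simple, infinite-dimensional sub-\ca{};
\item[(c)] all states on $C^*_\red(G)$ admit Haar unitaries;
\item[(d)] $G$ is nonamenable.
\end{enumerate}
Each implies the next, and (b) does not imply (a).
He asked whether the other implications can be reversed.
This is a $C^*$-algebraic relative of the von Neumann--Day problem:
if nonamenability does not produce free subgroups, which subalgebras does it produce?

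The difficulty is that nonamenability gives little control over the ideals of $C^*_\red(G)$.
Bell \cite{Bel26} showed that the compact operators can occur as an ideal-quotient, so the sufficient condition of \cite{Thi20} may fail.
Our main result reverses the last implication for all groups, and the middle one for exact groups.

\begin{thmIntro}[\ref{prp:groups}]
\label{thmA}
For a discrete group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is nonamenable;
\item every full hereditary subalgebra of $C^*_\red(G)$ contains a full square-zero element;
\item some unital sub-\ca{} of $C^*_\red(G)$ has a unique maximal ideal, with quotient the CAR algebra;
\item every state on $C^*_\red(G)$ admits a Haar unitary.
\end{enumerate}
If $G$ is countable and exact, these are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{4}
\item $C^*_\red(G)$ has a unital, simple, infinite-dimensional sub-\ca{};
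\item $C^*_\red(G)$ has such a subalgebra that is weakly dense in the group von Neumann algebra $L(G)$ and embeds into the CAR algebra.
\end{enumerate}
\end{thmIntro}

Let us say that a unital \ca{} has \emph{full halving} if each of its full hereditary subalgebras contains a full square-zero element.
This is the restriction to full elements of the Global Glimm Property of Kirchberg and R{\o}rdam; see \cite{KR02} and \cite[Theorem~3.6]{TV23}.
The Global Glimm Problem asks whether that property follows from the absence of elementary ideal-quotients.
Positive answers have been obtained under assumptions of low dimension, such as real rank zero \cite{ER06}, stable rank one \cite{APRT22} or topological dimension zero \cite{NTV25}.
Gould and Robert \cite{GR26} obtain halving for full elements from a weakly selfless completely positive map.
We need neither kind of assumption:

\begin{thmIntro}[\ref{prp:halving}]
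\label{thmB}
If a nonamenable discrete group $G$ acts on a unital \ca{} $C$, then $C\rtimes_\red G$ has full halving.
\end{thmIntro}

The passage from square-zero elements to simple subalgebras is not specific to groups:

\begin{thmIntro}[\ref{prp:simple}]
\label{thmC}
Let $A$ be a unital, separable, exact \ca{} with full halving, for example one with the Global Glimm Property.
Then $A$ has a unital, simple, infinite-dimensional sub-\ca{} that embeds into the CAR algebra.
It can be chosen weakly dense in all tracial GNS-representations of $A$ and in any one given representation on a separable Hilbert space.
\end{thmIntro}

\begin{corIntro}[\ref{prp:common}]
Any finitely many unital, simple, separable, exact, infinite-dimensional \ca{s} contain unital copies of one and the same simple, infinite-dimensional \ca{}.
\end{corIntro}

The closest earlier result that we know is due to Elliott and R{\o}rdam \cite[Corollary~2.4]{ER06}, who found a unital, simple, infinite-dimensional subalgebra in every unital \ca{} of real rank zero without finite-dimensional representations.
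In Theorem~\ref{thmC} the subalgebra cannot in general be the Jiang--Su algebra, even if density is not required and $A$ is simple and nuclear \cite{DHTW09}.
Simple, nonnuclear subalgebras of AF-algebras were constructed by Dadarlat \cite{Dad00}, and simple, quasidiagonal, weakly dense subalgebras of McDuff factors by Brown \cite{Bro06}.
Here the subalgebra has to lie inside a prescribed \ca{}.

We do not decide whether (d) implies (b) for nonexact groups; see Problem~\ref{pbm:nonexact}.

\subsection*{Methods}

For Theorem~\ref{thmB}, we need one element that survives in all quotients at once.
As in the work on $C^*$-simplicity \cite{BKKO17, Haa16}, every quotient carries a state that is supported on the stabilizer of a fixed point of a boundary of $G$.
We choose group elements in general position with respect to this point, and combine them with coefficients from the hereditary subalgebra.
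The coefficients are arranged according to an inner product over a finite field, which prevents all relevant matrix entries from vanishing together.

For Theorem~\ref{thmC}, iterated halving gives a subalgebra $N\subseteq A$ and a map $\theta$ from $N$ onto the CAR algebra such that every element outside $\ker\theta$ is full in $N$.
Suppose that $\theta$ is injective on $C^*(1,y)$ for a finite tuple $y$.
Adjoining elements that witness the fullness of some $b\in C^*(1,y)$ may destroy this injectivity.
We restore it by inserting into the generators a path of representations whose endpoint weakly contains both the enlarged tuple and the whole path.
The embedding theorems for exact \ca{s} let us do this while moving $y$ only slightly, and in the limit we obtain a simple algebra.

\subsection*{Notation}

Ideals are closed and two-sided, unital algebras are nonzero, and unital subalgebras contain the unit of the ambient algebra.
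An element or subset is \emph{full} if it lies in no proper ideal.
In a unital \ca{}, a positive element $a$ is full if and only if $1=\sum_j x_j^*ax_j$ for finitely many $x_j$, and then $(a-\varepsilon)_+$ is full for some $\varepsilon>0$.
Every full hereditary subalgebra of a unital \ca{} contains a full positive element.
We set $\NN=\{0,1,2,\ldots\}$.

%=====================================================================
\section{Group elements in general position}

This section contains the dynamical input for Theorem~\ref{thmB}.

\begin{pgr}
\label{pgr:boundary}
A \emph{boundary} of a discrete group $G$ is a compact, Hausdorff $G$-space $X$ such that the weak*-closure of the orbit of each probability measure contains all point masses.
A group is nonamenable if and only if it has a boundary with more than one point; see \cite[Chapter~III]{Gla76}.

In this and the next section, we fix a nonamenable group $G$, such a boundary $X$, and a point $o\in X$, and we let $H$ be the stabilizer of $o$.
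The action on $X$ is minimal and has no invariant probability measure.
Hence all orbits are infinite and $X$ has no isolated points.
\end{pgr}

\begin{lma}
\label{prp:twoSided}
Let $P,Q\subseteq X$ be finite, and let $U,V\subseteq X$ be nonempty and open.
Then there is $g\in G$ with $gP\subseteq U$ and $g^{-1}Q\subseteq V$.
\end{lma}
\begin{proof}
Let $\varepsilon>0$ satisfy $\varepsilon(|P|+|Q|)<1$.
Choose a continuous $f\colon X\to[0,1]$ that vanishes outside $U$ and takes the value $1$.
For each probability measure $\nu$ we have $\sup_g\int f(gx)\,d\nu(x)=1$.
By the Hahn--Banach theorem, some convex combination of the functions $x\mapsto f(gx)$ exceeds $1-\varepsilon$ everywhere.
Thus there is a finitely supported random element $a$ of $G$ such that, for each $x\in X$, we have $ax\in U$ with probability more than $1-\varepsilon$.
Let $b$ be an independent random element with the same property for $V$, and set $g:=ab^{-1}$.
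Each of the events $a(b^{-1}p)\notin U$, for $p\in P$, and $b(a^{-1}q)\notin V$, for $q\in Q$, has probability less than $\varepsilon$.
With positive probability none of them occurs.
\end{proof}

\begin{lma}
\label{prp:position}
Let $F\subseteq G$ be finite, and let $S$ be a finite set.
Then there are $x_j,y_j\in G$, for $j\in S$, such that for all $i,j,k,l\in S$ and $s,t\in F$:
\begin{enumerate}
\item $y_i^{-1}sy_k\,x_l^{-1}tx_j\in H$ if and only if $k=i$, $l=j$, $y_i^{-1}sy_i\in H$ and $x_j^{-1}tx_j\in H$;
\item $x_j^{-1}sy_k\,x_l^{-1}tx_j\notin H$;
\item $x_j^{-1}sy_k\,x_l^{-1}ty_i\notin H$.
\end{enumerate}
\end{lma}
\begin{proof}
We may assume that $1\in F=F^{-1}$.
Since $Go$ is infinite, we can choose the $x_j$ such that $x_lo\notin Fx_jo$ for $l\neq j$.
Set
\[
P:=\{x_l^{-1}tx_jo : j,l\in S,\ t\in F\},\qquad
Q:=\{sx_jo : j\in S,\ s\in F\},
\]
and note that $o\in P$.
The topological boundary of the fixed point set of each $s\in F$ is closed and nowhere dense.
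We can therefore choose points $u_k$, for $k\in S$, outside $Q$ and outside these boundaries, such that $u_i\notin Fu_k$ for $i\neq k$.
Choose $v\in X$ different from all points $x_l^{-1}tu_i$.
Sufficiently small open neighborhoods $U_k$ of $u_k$ and $V$ of $v$ then satisfy, for $s,t\in F$,
\[
U_k\cap Q=\emptyset,\qquad
x_l^{-1}tU_i\cap V=\emptyset,\qquad
sU_k\cap U_i=\emptyset\quad(i\neq k),
\]
and each $s\in F$ either fixes $U_k$ pointwise or satisfies $sU_k\cap U_k=\emptyset$.
Use Lemma~\ref{prp:twoSided} to choose $y_k$ with $y_kP\subseteq U_k$ and $y_k^{-1}Q\subseteq V$.

Set $p:=x_l^{-1}tx_jo$.
If the element in (1) lies in $H$, then $sy_kp=y_io\in sU_k\cap U_i$.
Hence $k=i$ and $s$ fixes $U_i$ pointwise.
It follows that $sy_io=y_io$ and $p=o$, and the latter forces $l=j$.
The converse in (1) is clear.
If (2) fails, then $y_kp\in U_k\cap Q$.
If (3) fails, then $x_l^{-1}ty_io=y_k^{-1}s^{-1}x_jo$ lies in $x_l^{-1}tU_i\cap V$.
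Both are impossible.
\end{proof}

%=====================================================================
\section{Full square-zero elements in crossed products}

We now prove Theorem~\ref{thmB}.
Let $G$ act on a unital \ca{} $C$, and set $A:=C\rtimes_\red G$.
We write $\lambda_g$ for the canonical unitaries, and $E\colon A\to C\rtimes_\red H$ for the conditional expectation that annihilates $C\lambda_g$ for $g\notin H$.
The first lemma is a known argument from \cite{BKKO17, Haa16}.

\begin{lma}
\label{prp:state}
For every proper ideal $I\subseteq A$ there is a state $\psi$ on $A$ with $\psi|_I=0$ and $\psi=\psi\circ E$.
\end{lma}
\begin{proof}
Extend a state that vanishes on $I$ to $(C\otimes C(X))\rtimes_\red G$.
Since $X$ is a boundary, some weak*-limit $\psi$ of its conjugates by the $\lambda_g$ restricts to evaluation at $o$ on $C(X)$.
Then $\psi$ vanishes on $I$, and $C(X)$ lies in its multiplicative domain.
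For $c\in C$ and $f\in C(X)$, we get
$f(o)\psi(c\lambda_g)=\psi(c\lambda_gf)=f(g^{-1}o)\psi(c\lambda_g)$.
Hence $\psi(c\lambda_g)=0$ for $g\notin H$.
\end{proof}

The next lemma is an operator version of the estimate behind the inner product extractor \cite{CG88}.

\begin{lma}
\label{prp:extractor}
Let $m$ be a prime and $K:=\ZZ/m\ZZ$.
There are a finite set $S$ and maps $a,b\colon S\times S\to K$ with the following property.
If $p_{i,c}$ and $q_{i,c}$, for $i\in S$ and $c\in K$, are positive elements in a unital \ca{} with $\sum_cp_{i,c}=\sum_cq_{i,c}=1$ for each $i$, and if $\psi$ is a state, then
\[
\big|\psi(p_{i,a(i,j)}\,q_{j,b(i,j)})\big|\geq\frac{1}{2m^2}
\quad\text{for some } i,j\in S.
\]
\end{lma}
\begin{proof}
Set $S:=K^6\times K^6$, and define $a(i,j):=i_1\cdot j_1$ and $b(i,j):=i_2\cdot j_2$ using the dot product on $K^6$.
Let $\omega:=e^{2\pi\mathrm{i}/m}$.
The elements $\hat p_i(s):=\sum_c\omega^{-sc}p_{i,c}$ are contractions with $\hat p_i(0)=1$, and likewise for $\hat q_j(t)$.
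By Fourier inversion,
\[
\frac1{|S|^2}\sum_{i,j}p_{i,a(i,j)}q_{j,b(i,j)}
=\frac1{m^2}\sum_{s,t\in K}\ \frac1{|S|^2}\sum_{i,j}\omega^{s\,i_1\cdot j_1}\omega^{t\,i_2\cdot j_2}\,\hat p_i(s)\hat q_j(t).
\]
The matrix $(\omega^{s\,i_1\cdot j_1})_{i_1,j_1}$ has norm $m^6$ if $s=0$.
Otherwise its rows are orthogonal and it has norm $m^3$.
For $(s,t)\neq(0,0)$, the coefficient matrix of the inner sum therefore has norm at most $m^9$.
Writing that sum as a row times this matrix times a column, we see that its norm is at most $m^9|S|=m^{-3}|S|^2$.
Hence the left side is within $m^{-3}$ of $m^{-2}1$, and the result follows.
\end{proof}

\begin{prp}
\label{prp:fullElement}
Let $D_1,D_2\subseteq A$ be full hereditary subalgebras.
Then there is $z$ in the linear span of $D_1AD_2$ such that the positive and negative parts of $z+z^*$ are both full in $A$.
In particular, $z$ is full.
\end{prp}
\begin{proof}
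Choose finite families $v_c\in D_1A$ and $w_c\in D_2A$ with $\sum_cv_c^*v_c=\sum_cw_c^*w_c=1$.
After adding zeros, both are indexed by $K=\ZZ/m\ZZ$ for a prime $m$.
Let $S,a,b$ be as in Lemma~\ref{prp:extractor}, set $\kappa:=1/(2m^2)$, and choose $\varepsilon\in(0,\kappa/2)$ with
\begin{equation}
\label{eq:eps}
4|S|^2\varepsilon<(\kappa-2\varepsilon)^2.
\end{equation}
Choose a finite set $F\subseteq G$ such that each of $v_c^*v_d$, $w_c^*w_d$ and $w_c^*v_d$ is within $\varepsilon/(4|S|^2)$ of a contraction in $A_F:=\sum_{s\in F}C\lambda_s$.
With $x_j,y_j$ as in Lemma~\ref{prp:position}, set
\[
z:=\sum_{k,l\in S}v_{a(k,l)}\,\lambda_{y_k}\lambda_{x_l}^*\,w_{b(k,l)}^*,
\qquad h:=z+z^*.
\]

Let $I$ be a proper ideal, and let $\psi$ be as in Lemma~\ref{prp:state}.
Apply Lemma~\ref{prp:extractor} to
\[
p_{i,c}:=E(\lambda_{y_i}^*v_c^*v_c\lambda_{y_i}),\qquad
q_{j,c}:=E(\lambda_{x_j}^*w_c^*w_c\lambda_{x_j})
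\]
to obtain $i,j\in S$.
Set $\eta:=v_{a(i,j)}\lambda_{y_i}$ and $\xi:=w_{b(i,j)}\lambda_{x_j}$.
For $e,e'\in A_F$, Lemma~\ref{prp:position} gives
\begin{align*}
E(\lambda_{y_i}^*e\lambda_{y_k}\lambda_{x_l}^*e'\lambda_{x_j})
&=\delta_{k,i}\,\delta_{l,j}\,E(\lambda_{y_i}^*e\lambda_{y_i})E(\lambda_{x_j}^*e'\lambda_{x_j}),\\
E(\lambda_{x_j}^*e\lambda_{y_k}\lambda_{x_l}^*e'\lambda_{x_j})
&=E(\lambda_{x_j}^*e\lambda_{y_k}\lambda_{x_l}^*e'\lambda_{y_i})=0.
\end{align*}
We expand $z$ and apply these identities to the approximants.
Each of the $|S|^2$ terms contributes an error of at most $\varepsilon/(2|S|^2)$, as does passing back from the approximants in the one surviving term.
Thus
\[
|\psi(\eta^*z\xi)|\geq\kappa-\varepsilon,\qquad
|\psi(\xi^*z\xi)|\leq\varepsilon,\qquad
|\psi(\xi^*z\eta)|\leq\varepsilon.
\]
Consequently,
\[
|\psi(\eta^*h\xi)|\geq\kappa-2\varepsilon,\qquad
|\psi(\xi^*h\xi)|\leq2\varepsilon,\qquad
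|\psi(\eta^*h\eta)|\leq\|h\|\leq2|S|^2.
\]
By \eqref{eq:eps}, the Hermitian $2\times2$ matrix with these entries has negative determinant.
Hence $\zeta\mapsto\psi(\zeta^*h\zeta)$ takes both signs on $\CC\xi+\CC\eta$.
Since $\psi$ vanishes on $I$, neither $h_+$ nor $h_-$ belongs to $I$.
As $h$ does not depend on $I$, both are full.
\end{proof}

\begin{thm}
\label{prp:halving}
Let a nonamenable discrete group $G$ act on a unital \ca{} $C$.
Then $C\rtimes_\red G$ has full halving.
\end{thm}
\begin{proof}
Let $D$ be a full hereditary subalgebra.
Proposition~\ref{prp:fullElement} with $D_1=D_2=D$ gives two orthogonal, full, positive elements in $D$.
Apply it again to the hereditary subalgebras that they generate.
The resulting element $z\in D$ is full and satisfies $z^2=0$.
\end{proof}

%=====================================================================
\section{Full telescopes}

Next we run Glimm's construction \cite{Gli61} while keeping all pieces full.
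It is convenient to record the outcome as a homomorphism from an AF-telescope in the sense of Loring and Pedersen \cite{LP98}.

\begin{pgr}
Let $M:=\bigotimes_{n\geq1}M_2(\CC)$ be the CAR algebra, and let $M^{(n)}\subseteq M$ be the product of the first $n$ factors, with $M^{(0)}=\CC1$.
For $r\in\NN$, set
\begin{align*}
P_r&:=\big\{F\in C([0,\infty],M) : F([0,n])\subseteq M^{(n)}\text{ for all integers }n\geq r\big\},\\
T_r&:=\big\{F\in P_r : F|_{[0,r]}=0\big\}.
\end{align*}
Then $T_r$ is an ideal both in $P_r$ and in $T:=T_0$.
The eventually constant functions are dense in $T$.
Let $f_r\in T_r$ be the scalar function that is $0$ on $[0,r]$, affine on $[r,r+1]$, and $1$ on $[r+1,\infty]$.
\end{pgr}

\begin{dfn}
A \emph{full telescope} in a unital \ca{} $A$ is a ${}^*$-homomorphism $\iota\colon T\to A$ such that $\iota(F)$ is full whenever $F(n)\neq0$ for some $n\in\NN$.
We then write $h_r:=\iota(f_r)$ and $J_r:=\iota(T_r)$.
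\end{dfn}

\begin{prp}
\label{prp:telescope}
Let $A$ be a unital \ca{} with full halving, and let $\varphi$ be a state on $A$.
Then there is a full telescope in $A$ with $\varphi(h_r)\leq2^{-r}$ and $\tau(h_r)\leq2^{-r}$ for all $r$ and all tracial states $\tau$.
\end{prp}
\begin{proof}
We construct full hereditary subalgebras $D_n\subseteq A$ and ${}^*$-homomorphisms $\gamma_n\colon D_n\otimes M^{(n)}\to A$ such that $\gamma_n(d\otimes e_{11}^{\otimes n})=d$, and such that $\varphi\circ\gamma_n$ and all $\tau\circ\gamma_n$ have norm at most $2^{-n}$.
Start with $D_0:=A$ and $\gamma_0:=\mathrm{id}$.

Given $D_n$ and $\gamma_n$, choose a full $s\in D_n$ with $s^2=0$.
The hereditary subalgebras generated by $s^*s$ and $ss^*$ are full and orthogonal, and a bounded trace on $D_n$ has the same norm on both.
We can thus name them $D_n'$ and $D_n''$ in such a way that $\varphi\circ\gamma_n$ and all $\tau\circ\gamma_n$ have norm at most $2^{-n-1}$ on $D_n''\otimes M^{(n)}$.
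Choose a full $x\in D_n''$ with $x^2=0$, scaled so that $(|x|-1)_+$ is full, and let $D_{n+1}$ be the hereditary subalgebra generated by $(|x|-1)_+$.
Let $x=v|x|$ be the polar decomposition in $A^{**}$, and set $v_1:=v^*v$ and $v_2:=v$.
Define $\gamma_{n+1}$, as well as a ${}^*$-homomorphism $\rho_{n+1}\colon C_0((0,1],M^{(n+1)})\to A$, by
\begin{align*}
\gamma_{n+1}(d\otimes c\otimes e_{ij})&:=\gamma_n(v_idv_j^*\otimes c),\\
\rho_{n+1}(f\otimes c\otimes e_{ij})&:=\gamma_n\big(v_if(\min(|x|,1))v_j^*\otimes c\big)
\end{align*}
for $c\in M^{(n)}$.
Both maps take values in $\gamma_n(D_n''\otimes M^{(n)})$, which completes the induction.

Since $\min(|x|,1)$ acts as a unit on $D_{n+1}$, for $1\leq n<k$ we have
\[
\rho_n(F)\gamma_n(d\otimes c)=\gamma_n(d\otimes F(1)c),\qquad
\rho_n(F)\rho_k(F')=\rho_k(F(1)F').
\]
For an eventually constant $F\in T$, set $F_n(t):=F(n-1+t)-F(n-1)$ and $\iota(F):=\sum_{n\geq1}\rho_n(F_n)$.
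The second relation and its adjoint give
\[
\iota(F)\iota(F')=\sum_{n\geq1}\rho_n\big(F_nF_n'+F(n-1)F_n'+F_nF'(n-1)\big)=\iota(FF').
\]
The eventually constant functions form an increasing union of \ca{s}, so $\iota$ extends to a ${}^*$-homomorphism on $T$.

Let $d\in D_n'$ be full.
Then $\gamma_n(d\otimes1)$ is orthogonal to the range of $\rho_k$ for $k>n$, so
$\iota(F)\gamma_n(d\otimes1)=\gamma_n(d\otimes F(n))$ for all $F\in T$.
If $F(n)\neq0$, then the ideal generated by this element contains $d$, and $\iota(F)$ is full.
Finally, $h_r$ is a positive contraction in the range of $\rho_{r+1}$, hence in that of $\gamma_r$.
This gives the estimates.
\end{proof}

\begin{pgr}
\label{pgr:N}
Let $\iota$ be a full telescope in a unital \ca{} $A$.
Let $N_r$ be the set of those $a\in A$ for which there is $c\in M^{(r)}$ with
\[
a\iota(F)=\iota(cF)\quad\text{and}\quad\iota(F)a=\iota(Fc)\qquad\text{for all }F\in T_r.
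\]
Evaluation at $r+1$ factors through $\iota$, so $\|c\|\leq\|\iota(cf_r)\|\leq\|a\|$.
Hence $c$ is unique, and we denote it by $\theta(a)$.
The $N_r$ form an increasing sequence of unital sub-\ca{s} of $A$.
Let $N^0$ be their union and $N$ its closure.
Then $\theta$ extends to a unital ${}^*$-homomorphism $\theta\colon N\to M$.
We have $\iota(T)\subseteq N$ and $\theta(\iota(F))=F(\infty)$, as one checks for eventually constant $F$.
In particular, $\theta$ is surjective.
\end{pgr}

\begin{prp}
\label{prp:local}
Every $b\in N_+$ with $\theta(b)\neq0$ is full in $N$.
Thus $\ker\theta$ is the unique maximal ideal of $N$.
\end{prp}
\begin{proof}
Choose a positive $b_0\in N^0$ and $\varepsilon$ with $\|b-b_0\|<\varepsilon<\|\theta(b)\|/2$.
Then $(b_0-\varepsilon)_+$ lies in the ideal of $N$ generated by $b$, but not in $\ker\theta$.
We may thus assume that $b\in N_r$ for some $r$.
Set
\[
g:=1-h_{r+1},\qquad k:=(1-h_r^2)^{1/2}.
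\]
Both elements annihilate $J_{r+2}$.
We have $gbgh_r=\iota((1-f_{r+1})^2f_r\theta(b))$, and this function is nonzero at $r+1$.
Hence $gbg$ is full in $A$, and there are $a_j\in A$ with $\sum_ja_j^*gbga_j=1$.
The elements $w_j:=ga_jk$ annihilate $J_{r+2}$ on both sides, so they belong to $N$.
Choose $d_l\in M^{(r)}$ with $\sum_ld_l^*\theta(b)d_l=1$, and set $v_l:=\iota(f_rd_l)\in N$.
Then
\[
\sum_jw_j^*bw_j+\sum_lv_l^*bv_l=k^2+h_r^2=1.\qedhere
\]
\end{proof}

%=====================================================================
\section{Haar unitaries for all states}

The subalgebra $N$ already suffices to produce Haar unitaries.
For a finite measure $\mu$ on a compact metric space, let $\at(\mu)$ be the largest mass of a point.
The function $\at$ is upper semicontinuous for the weak*-topology.

\begin{prp}
\label{prp:Haar}
Let $A$ be a unital \ca{} containing a unitary whose image in every nonzero quotient has spectrum $\TT$.
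Then every state $\varphi$ on $A$ admits a Haar unitary.
\end{prp}
\begin{proof}
The set $\mathcal{S}$ of all such unitaries is nonempty and norm-closed.
Let $\mu_u$ denote the distribution of a unitary $u$ with respect to $\varphi$.
For $\varepsilon>0$, the set $\mathcal{S}_\varepsilon:=\{u\in\mathcal{S}:\at(\mu_u)<\varepsilon\}$ is open in $\mathcal{S}$.
We show that it is dense.
Baire's theorem then gives a unitary with diffuse distribution, and \cite[Proposition~4.9]{Thi20} states that a state which is diffuse on a unital, abelian subalgebra admits a Haar unitary.

Let $u\in\mathcal{S}$ and $\delta\in(0,1)$.
Let $t_1,\ldots,t_n$ be the points of $\mu_u$-mass at least $\varepsilon/2$; we may assume $n\geq1$.
Choose short open arcs $L_j\ni t_j$ with disjoint closures and with endpoints of mass zero.
Choose a continuous surjection $g\colon\TT\to\TT$ within $\delta$ of the identity that is constant on each $\overline{L_j}$ and injective on $L:=\TT\setminus\bigcup_j\overline{L_j}$.
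Let $p_j\in A^{**}$ be the spectral projection of $u$ for $L_j$.
This is an open projection, and $D_j:=p_jA^{**}p_j\cap A$ is full because $u\in\mathcal{S}$.

A finite-dimensional irreducible representation of $D_j$ would extend to an irreducible representation of $A$ in which $D_j$ acts by operators of finite rank.
By fullness, the latter would be finite-dimensional, which is impossible since $\mathcal{S}\neq\emptyset$.
Therefore $D_j^{**}=p_jA^{**}p_j$ has no finite type~I summand, and hence no finite-dimensional representations.
By \cite[Theorem~7.4]{Thi20}, every state on such a von Neumann algebra admits a Haar unitary.
So $D_j^{**}$ contains a self-adjoint element of norm at most $\delta$ with diffuse distribution for $\varphi|_{D_j^{**}}$.
By Kaplansky's density theorem, there is a self-adjoint $b_j\in D_j$ with $\|b_j\|\leq\delta$ whose distribution $\nu_j$ for $\varphi|_{D_j^{**}}$ satisfies $\at(\nu_j)<\varepsilon/(2n)$.

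Set $u':=g(u)\exp(\mathrm{i}\sum_jb_j)$, so that $\|u'-u\|\leq2\delta$.
This unitary commutes with the $p_j$.
It equals $g(t_j)e^{\mathrm{i}b_j}$ on $p_j$, and it equals $g(u)$ on $1-\sum_jp_j$.
In each nonzero representation, its spectrum therefore contains the dense set $g(L)$, so $u'\in\mathcal{S}$.
Moreover,
$\at(\mu_{u'})\leq\at(\mu_u|_L)+\sum_j\at(\nu_j)<\varepsilon$.
\end{proof}

\begin{cor}
\label{prp:HaarLocal}
Let $A$ be a unital \ca{}, and let $N\subseteq A$ be a unital sub-\ca{} with a unique maximal ideal $J$, such that $N/J\cong M$.
Then every state on $A$ admits a Haar unitary.
This applies whenever $A$ has full halving.
\end{cor}
\begin{proof}
Choose a self-adjoint $a\in N$ whose image in $M$ has spectrum $[0,1]$.
Every proper ideal $I\subseteq A$ satisfies $I\cap N\subseteq J$, so $e^{2\pi\mathrm{i}a}$ has spectrum $\TT$ in $A/I$.
Now apply Proposition~\ref{prp:Haar}.
The last statement follows from Propositions~\ref{prp:telescope} and~\ref{prp:local}.
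\end{proof}

%=====================================================================
\section{Simple subalgebras of exact \texorpdfstring{$C^*$}{C*}-algebras}

In this section we prove Theorem~\ref{thmC}.
In the lemmas, $\iota$ is a full telescope in a unital \ca{} $A$, and we use the notation of Paragraph~\ref{pgr:N}.
The norm of a finite tuple is the largest norm of its entries.
Polynomials are noncommutative ${}^*$-polynomials, with constant terms allowed.

\begin{dfn}
A tuple $z$ \emph{dominates} a tuple $y$ of the same length, possibly in another unital \ca{}, if $\|p(y)\|\leq\|p(z)\|$ for all polynomials $p$.
A tuple $y$ in $N$ is \emph{faithful} if $\theta(y)$ dominates $y$, that is, if $\theta$ is injective on $C^*(1,y)$.
\end{dfn}

The first lemma turns a path into one whose endpoint remembers the entire original path.

\begin{lma}
\label{prp:beta}
For each $m\in\NN$ there is a unital ${}^*$-homomorphism $\beta\colon P_m\to P_m$ such that $\beta(F)(t)=F(0)$ for $t\leq m$, and $\|\beta(F)(\infty)\|=\|F\|$, for all $F\in P_m$.
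\end{lma}
\begin{proof}
Let $\alpha\colon M\to M$ fix the first $m$ tensor factors and send the factor $m+j$ to the factor $m+2j$.
The diagonal matrices in the factors $m+1,m+3,\ldots$ generate a copy of $C(\Omega)$, where $\Omega=\prod_{j\geq1}\{0,1\}$.
We regard $C(\Omega,M)$ as a subalgebra of $M$ through $g\otimes c\mapsto g\alpha(c)$.
Fix an increasing homeomorphism $\nu\colon[0,1]\to[0,\infty]$, and set
\[
k_s(\omega):=\nu\Big(\sum_{j\geq1}2^{-j}\omega_jf_{j-1}(s)\Big)
\qquad(s\in[0,\infty],\ \omega\in\Omega).
\]
This is jointly continuous, $k_0=0$, and $k_\infty$ maps onto $[0,\infty]$.
For $s\leq j$, the function $k_s$ depends on the first $j$ coordinates only and is bounded by $\nu(1-2^{-j})$.
Hence there are integers $m\leq n_1<n_2<\ldots$ such that $F\circ k_s\in M^{(n_j)}$ for all $F\in P_m$ and $s\leq j$.

Choose a continuous, nondecreasing $\sigma\colon[0,\infty]\to[0,\infty]$ with $\sigma(n_j)=j-1$ for all $j$, and set $\beta(F)(t):=F\circ k_{\sigma(t)}$.
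This equals $F(0)$ for $t\leq n_1$, and it lies in $M^{(n_j)}$ for $n_j\leq t\leq n_{j+1}$.
Thus $\beta(F)\in P_m$.
Finally, $\|F\circ k_\infty\|=\|F\|$.
\end{proof}

\begin{lma}
\label{prp:paste}
Let $y$ be a tuple in $N^0$.
Let $z=(z(t))_{t\in[0,\infty]}$ be a continuous path of tuples in $M$ such that $z(0)=\theta(y)$ and $z(\infty)$ dominates $y$.
Let $r\in\NN$ and $\eta>0$.
Then there are a continuous path $z'$ with $\|z'-z\|<\eta$ and a faithful tuple $y'$ in $N$ such that
\begin{enumerate}
\item $\|p(y')\|=\sup_t\|p(z'(t))\|$ for all polynomials $p$;
\item $y_i'-y_i\in J_r$ and $\|y_i'-y_i\|\leq\eta+\sup_t\|z_i(t)-z_i(0)\|$ for all $i$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $E_n\colon M\to M^{(n)}$ be the trace-preserving conditional expectation.
Choose $m\geq r$ such that $y$ lies in $N_m$, and $\|E_n(z(t))-z(t)\|<\eta/2$ for all $t$ and all $n\geq m$.
Define $E_t$ for real $t\geq m$ by linear interpolation, let $E_\infty:=\mathrm{id}$, and set $z'(t):=E_{\max(m,t)}(z(t))$.
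Then $z'$ is a tuple in $P_m$ with the same endpoints as $z$, and $\|z'-z\|<\eta$.

Set $Z:=\beta(z')$, with $\beta$ from Lemma~\ref{prp:beta}.
The entries of $Z-\theta(y)$ lie in $T_m$, and we define
\[
y':=y+\iota\big(Z-\theta(y)\big).
\]
Since $Z-\theta(y)=\beta(z'-z(0))$, we get (2).
Further, $\theta(y')=Z(\infty)$, and
\begin{equation}
\label{eq:multiplier}
p(y')\iota(F)=\iota(p(Z)F)\qquad(F\in T_m).
\end{equation}

The algebra $J_m$ is an ideal in $C^*(1,y,J_m)$.
The norm of an element of the latter is the maximum of its norm modulo $J_m$ and its norm as a multiplier of $J_m$.
For $p(y')$, the first is at most $\|p(y)\|\leq\|p(z'(\infty))\|$.
By \eqref{eq:multiplier}, the second is at most $\|p(Z)\|\leq\|p(z')\|$.
Hence
\[
\|p(y')\|\leq\|p(z')\|=\|p(Z(\infty))\|=\|\theta(p(y'))\|\leq\|p(y')\|.
\]
This proves (1) and shows that $y'$ is faithful.
\end{proof}

\begin{pgr}
\label{pgr:Kirchberg}
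We use the following results about the Cuntz algebra $\OO$.
\begin{enumerate}
\item There are a unital sub-\ca{} $R\subseteq M$ and a surjective ${}^*$-homomorphism $R\to\OO$; see \cite{Bla85}, and \cite{Kir95} for the analogous statement about all separable, exact \ca{s}.
\item Every unital, separable, exact \ca{} has a unital embedding into $\OO$, and any two such embeddings are approximately unitarily equivalent.
Moreover, $M\otimes\OO\cong\OO$.
These are theorems of Kirchberg and Phillips \cite{KP00}.
\end{enumerate}
We let $q\colon M\otimes R\to M\otimes\OO$ be the surjection induced by (1).
\end{pgr}

The next lemma is the inductive step, and the only place where exactness is used.

\begin{lma}
\label{prp:step}
Assume that $A$ is separable and exact.
Let $y$ be a faithful tuple in $N$, let $p$ be a self-adjoint polynomial, and write $b(\,\cdot\,):=(p(\,\cdot\,)-\tfrac12)_+$.
Assume that $b(y)\neq0$.
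Let $a\in A$ be a contraction, $r\in\NN$, and $\varepsilon>0$.
Then there is a faithful tuple $(y',x',a')$ in $N$, where $x'$ is a tuple and $a'$ a single element, such that
\begin{enumerate}
\item $\|y'-y\|<\varepsilon$;
\item $\sum_jx_j'^*\,b(y')\,x_j'$ is invertible;
\item $\|a'\|\leq3$ and $a'-(1-h_r)a(1-h_r)\in J_r$.
\end{enumerate}
\end{lma}
\begin{proof}
Since $y$ is faithful, $\theta(b(y))\neq0$.
By Proposition~\ref{prp:local} and the density of $N^0$, there is a tuple $x$ in $N^0$ with $\sum_jx_j^*b(y)x_j\geq2$.
Choose $\delta\in(0,\varepsilon/5)$ such that
\begin{equation}
\label{eq:delta}
\|b(w)-b(w')\|\sum_j\|x_j\|^2\leq1
\end{equation}
for all tuples $w,w'$ in a unital \ca{} with $\|w\|\leq\|y\|$ and $\|w-w'\|\leq4\delta$.
Choose $y^0$ in $N^0$ with $\|y^0-y\|<\delta$.
Set $a^0:=(1-h_r)a(1-h_r)$.
This element annihilates $J_{r+1}$ on both sides, so $a^0\in N^0$ and $\theta(a^0)=0$.

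\emph{Step 1: A dominating tuple.}
Let $\kappa\colon A\to M\otimes\OO$ be a unital embedding.
On $C^*(1,y)$, the map $\theta(\,\cdot\,)\otimes1$ is another one.
By Paragraph~\ref{pgr:Kirchberg}, after conjugating $\kappa$ by a unitary we may assume that $\|\kappa(y)-\theta(y)\otimes1\|<\delta$.
Then $\|\kappa(y^0)-\theta(y^0)\otimes1\|<3\delta$.
From now on we identify $M$ with $M\otimes1\subseteq M\otimes R$.
Lift $\kappa(y^0)$, $\kappa(x)$ and $\kappa(a^0)$ along $q$ to $y^1$, $x^1$ and $a^1$ in $M\otimes R$, with
\[
\|y^1-\theta(y^0)\|<3\delta\quad\text{and}\quad\|a^1\|\leq1.
\]
Set
\[
c:=\sum_j(x_j^1)^*b(y^1)x_j^1,\qquad e:=(1-c)_+^{1/2},\qquad\xi:=\theta(x).
\]
By \eqref{eq:delta} we have $q(c)\geq1$, and so $q(e)=0$.
Hence $q$ maps $(y^1,x^1,\xi e,a^1)$ to $\kappa(y^0,x,0,a^0)$, where $\xi e=(\xi_je)_j$.
In particular, $(y^1,x^1,\xi e,a^1)$ dominates $(y^0,x,0,a^0)$.

\emph{Step 2: A path.}
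Let $z$ be the path, parametrized by $[0,\infty]$, that runs along the three line segments
\[
(\theta(y^0),\xi,0,0)\ \to\ (\theta(y^0),\xi,\xi,0)\ \to\ (y^1,x^1,\xi,a^1)\ \to\ (y^1,x^1,\xi e,a^1).
\]
For a tuple $(w,u,v,d)$ of this shape, set
\[
W(w,u,v,d):=\sum_ju_j^*b(w)u_j+\sum_jv_j^*b(w)v_j.
\]
We claim that $W\geq1$ along $z$.
The first component $w$ stays within $4\delta$ of $\theta(y)$.
Since $\sum_j\xi_j^*b(\theta(y))\xi_j\geq2$, \eqref{eq:delta} gives $\sum_j\xi_j^*b(w)\xi_j\geq1$.
This proves the claim on the first segment, where $u=\xi$, and on the second, where $v=\xi$.
On the third segment we have $v=\xi e_s$ with $e_s=1-s+se$ and $s\in[0,1]$.
As $0\leq e\leq1$, we get $W\geq c+e_s^2\geq c+e^2\geq1$.

\emph{Step 3: Inserting the path.}
Choose $m$ such that $\theta(y^0)$ and $\xi$ lie in $M^{(m)}$.
There is an isomorphism $M\otimes M\to M$ that sends $d\otimes1$ to $d$ for $d\in M^{(m)}$.
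It turns $z$ into a path in $M$ that starts at $\theta(y^0,x,0,a^0)$.
Choose $\eta\in(0,\min(\delta,1))$ so small that $W\geq\tfrac12$ along every path within $\eta$ of $z$.
Lemma~\ref{prp:paste}, applied to $(y^0,x,0,a^0)$, gives such a path $z'$ and a faithful tuple $(y',u',v',a')$.
By Lemma~\ref{prp:paste}(1), there is a unital isomorphism from $C^*(1,z')$ onto $C^*(1,y',u',v',a')$ matching the generators.
Hence $W(y',u',v',a')\geq\tfrac12$, and (2) holds for $x':=(u',v')$.
Lemma~\ref{prp:paste}(2) gives (3), and also $\|y'-y\|\leq\delta+3\delta+\eta<\varepsilon$.
\end{proof}

\begin{thm}
\label{prp:simple}
Let $A$ be a unital, separable, exact \ca{}.
Then the following are equivalent:
\begin{enumerate}
\item some unital sub-\ca{} of $A$ has full halving;
\item $A$ has a unital, simple, infinite-dimensional sub-\ca{} $B$.
\end{enumerate}
In this case, given a unital representation $\pi$ of $A$ on a nonzero, separable Hilbert space, one can choose $B$ such that it embeds unitally into the CAR algebra, $\pi(B)''=\pi(A)''$, and $\pi_\tau(B)''=\pi_\tau(A)''$ for the GNS-representation $\pi_\tau$ of every tracial state $\tau$ on $A$.
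\end{thm}
\begin{proof}
Every nonzero hereditary subalgebra of a unital, simple, infinite-dimensional \ca{} is noncommutative, and so contains a nonzero square-zero element.
Thus (2) implies (1).

Assume (1).
Let $\varphi$ be the state on $A$ obtained from a faithful, normal state on $\pi(A)''$.
Proposition~\ref{prp:telescope}, applied to the subalgebra, gives a full telescope in $A$ with $\varphi(h_r)\to0$ and $\tau(h_r)\to0$ for every tracial state $\tau$ on $A$.

Let $(p_k)_{k\geq1}$ list the self-adjoint polynomials over $\mathbb{Q}[\mathrm{i}]$ in the variables $X_1,X_2,\ldots$, and let $(a_k)_{k\geq1}$ list a countable dense subset of the unit ball of $A$, each item occurring infinitely often.
We construct faithful tuples $y^{(k)}$ of increasing length, starting with the empty tuple $y^{(0)}$.
At stage $k$, set $p:=p_k$ if $p_k(y^{(k-1)})$ is defined and $(p_k(y^{(k-1)})-\tfrac12)_+\neq0$, and set $p:=1$ otherwise.
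Apply Lemma~\ref{prp:step} to $y^{(k-1)}$, $p$, $a_k$, $r=k$ and $\varepsilon_k$, and let $y^{(k)}=(y',x',a_k')$ be the result.
There is $\eta_k>0$ such that the invertibility in Lemma~\ref{prp:step}(2) persists for all tuples within $\eta_k$ of $y^{(k)}$.
We take $\varepsilon_k:=2^{-k}\min(1,\eta_1,\ldots,\eta_{k-1})$.

The tuples converge entrywise to a sequence $y=(y_1,y_2,\ldots)$ in $N$, whose initial segment of the appropriate length is within $2^{-k}\min(1,\eta_k)$ of $y^{(k)}$.
Set $B:=C^*(1,y)$.

\emph{Claim 1: $B$ is simple.}
Let $I\subseteq B$ be a nonzero ideal, and let $d\in I$ be positive of norm one.
Choose a polynomial $p$ from the list with $\|p(y)-d\|<\tfrac14$.
Then $b:=(p(y)-\tfrac12)_+$ is nonzero and belongs to $I$.
By continuity, $(p(y^{(k-1)})-\tfrac12)_+\neq0$ for all large $k$, so $p$ is used at some stage $k$.
By the choice of $\eta_k$, there are $x_j\in B$ such that $\sum_jx_j^*bx_j$ is invertible.
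Hence $I=B$.

\emph{Claim 2: If $\rho=\pi$ or $\rho=\pi_\tau$, then $\rho(B)''=\rho(A)''$.}
Let $e_k\in A^{**}$ be the support projection of $h_k$.
Then $e_k\leq h_{k-1}$.
Since $\varphi$, respectively $\tau$, induces a faithful, normal state on $\rho(A)''$, we get $\rho(e_k)\to0$ strongly.
The algebra $J_k$ is supported under $e_k$, so Lemma~\ref{prp:step}(3) gives
\[
(1-e_k)(a_k'-a_k)(1-e_k)=0\quad\text{and}\quad\|a_k'-a_k\|\leq4.
\]
Thus $\rho(a_k'-a_k)\to0$ weakly.
The distance from $a_k'$ to $B$ is at most $2^{-k}$, and each $a_k$ is repeated infinitely often.
Hence $\rho(a_k)\in\rho(B)''$ for all $k$, which proves the claim.

By Claim~1, $\theta$ embeds $B$ into $M$.
Every proper ideal of $A$ meets $N$ inside $\ker\theta$, so $\pi(A)$ is infinite-dimensional.
By Claim~2, so is $B$.
\end{proof}

Recall that $A$ has the Global Glimm Property if and only if for all $a\in A_+$ and $\varepsilon>0$ there is a square-zero element in $\overline{aAa}$ that generates an ideal containing $(a-\varepsilon)_+$; see \cite[Theorem~3.6]{TV23}.
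For unital $A$, this implies full halving, so Theorem~\ref{prp:simple} contains Theorem~\ref{thmC}.

\begin{cor}
\label{prp:common}
Let $A_1,\ldots,A_n$ be unital, simple, separable, exact, infinite-dimensional \ca{s}.
Then some unital, simple, infinite-dimensional \ca{} embeds unitally into each $A_j$.
\end{cor}
\begin{proof}
The direct sum $A_1\oplus\ldots\oplus A_n$ has full halving.
The coordinate projections are injective on the simple subalgebra given by Theorem~\ref{prp:simple}.
\end{proof}

%=====================================================================
\section{Characterizations of nonamenability}

We return to groups.
A discrete group $G$ is exact if and only if $C^*_\red(G)$ is an exact \ca{}.

\begin{thm}
\label{prp:groups}
For a discrete group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is nonamenable;
\item $C^*_\red(G)$ has full halving;
\item some unital sub-\ca{} of $C^*_\red(G)$ has a unique maximal ideal, with quotient the CAR algebra;
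\item every state on $C^*_\red(G)$ admits a Haar unitary.
\end{enumerate}
If $G$ is countable and exact, these are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{4}
\item $C^*_\red(G)$ has a unital, simple, infinite-dimensional sub-\ca{};
\item $C^*_\red(G)$ has such a subalgebra that is weakly dense in $L(G)$ and embeds into the CAR algebra.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{prp:halving} shows that (1) implies (2).
Propositions~\ref{prp:telescope} and~\ref{prp:local} show that (2) implies (3), and Corollary~\ref{prp:HaarLocal} that (3) implies (4).
If $G$ is countable and exact, then (2) implies (6) by Theorem~\ref{prp:simple}, and (6) implies (5).
If $G$ is amenable, then $C^*_\red(G)$ has a character, which rules out both (4) and (5).
\end{proof}

\begin{exa}
Let $G=(\ZZ/2\ZZ)\wr\FF_2$, which is exact and nonamenable.
By \cite{Bel26}, $C^*_\red(G)$ has an ideal-quotient isomorphic to the compact operators, and so it fails the Global Glimm Property.
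Hence the restriction to full hereditary subalgebras in Theorem~\ref{prp:halving} cannot be dropped.
Nevertheless, $L(G)$ is generated by a unital, simple sub-\ca{} of $C^*_\red(G)$.
\end{exa}

Every nonamenable group has a countable nonamenable subgroup, and exactness passes to subgroups.
Hence condition (5) holds for every group with an exact, nonamenable subgroup, countable or not.
Without exactness, our argument stops at condition (3), and this part of Thiel's question remains open.

\begin{pbm}
\label{pbm:nonexact}
Let $G$ be a nonamenable group all of whose exact subgroups are amenable.
Does $C^*_\red(G)$ have a unital, simple, infinite-dimensional sub-\ca{}?
\end{pbm}

\end{document}
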